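\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\GG}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\NN}{\mathbf N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
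\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Hecke covariant $\delta$-modular forms]{Hecke covariant
$\delta$-modular forms: Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hecke covariant $\delta$-modular forms, of all orders and
weights, on the Siegel modular variety $\cA_g$ and, for odd $p$, on Shimura
varieties of Hodge type with hyperspecial level at $p$. After inverting $p$,
the forms of order $r$ are the invariants of the reductive group acting on a
product of $r+1$ flag varieties. For $\cA_g$ we obtain generators and
relations, and the exact rank in each order and weight. Finally, we prove that
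the field of ordinary forms has transcendence degree $g(g+1)/2$ over the field
of forms defined everywhere. These results answer questions of Buium and Vasiu.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main concepts and results}
The subject of this paper is the list of open problems in the introduction of
Buium and Vasiu's paper \cite{BV}. Hecke orbits on the moduli space $\cA_g$ of
principally polarized abelian varieties are Zariski dense in characteristic
zero, so the quotient of $\cA_g$ by its Hecke correspondences is a point in
algebraic geometry. Buium discovered that such quotients become non-trivial if
functions are allowed to depend on the iterated Fermat quotients
$\delta y,\ldots,\delta^r y$ of the coordinates $y$, taken with respect to a
fixed prime $p$ \cite{Bu00,Bu05}. The homogeneous coordinates on the new
quotient are the {\it Hecke covariant $\delta$-modular forms}. Those of scalar
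weight form a graded ring $\bI_g$, filtered by the order $r$. It is contained
in the ring $\bI_{g,\ord}$ of covariant forms defined on the ordinary locus.

For modular curves, and for Shimura curves over $\bQ$, the covariant forms were
classified by Barcau and Buium; see \cite{Ba} and \cite[Ch.~8]{Bu05}. For
general $g$, the basic crystalline examples were constructed in \cite{BB}.
Buium and Vasiu \cite{BV} described $\bI_{g,\ord}$, up to torsion, by means of
the invariants of several quadratic forms. For the ring $\bI_g$ itself they
found the asymptotic growth in $r$ of the transcendence degree, and they proved
that the transcendence degree of $\Frac(\bI_{g,\ord})$ over $\Frac(\bI_g)$ is
at most $g(g+1)/2+2$. Five of their seven problems, with their labels, ask for:
\begin{enumerate}
\item[(a)] generators and relations for $\bI_g$ and $\bI_{g,\ord}$;
\item[(b)] the exact value of the relative transcendence degree above;
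\item[(c)] the exact ranks of the modules of forms of given order and weight;
\item[(f)] a theory for more general Shimura varieties;
\item[(g)] a theory of $\delta$-Serre operators in higher dimension.
\end{enumerate}
We solve (b) and (c), we solve (f) and (g) for Shimura varieties of Hodge type,
and we solve (a) after inverting $p$. We do not find generators over the Witt
ring, and we do not treat the two remaining problems, which concern vanishing
ideals and cohomology.

All of this comes from one theorem, proved in \S\ref{s:inv}. Let $G$ be the
group of the Shimura variety. The de Rham cohomology of an abelian scheme over
the Witt ring carries the Hodge filtration and its images under the first $r$
powers of Frobenius. These $r+1$ filtrations define a point, up to the diagonal
action of $G$, in a product $Y$ of $r+1$ flag varieties. Any $G$-invariant
section of a homogeneous vector bundle on $Y$ can be evaluated at this point,
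and the result is a Hecke covariant form. Theorem \ref{main} says that every
Hecke covariant form arises in this way, from a unique section.

In \S\ref{s:gen} we take $G=\GSp_{2g}$, so that $Y$ is a power of the
Lagrangian Grassmannian. The components of the covariant forms of all vector
weights span an algebra. We show that it is generated by the pairings
$\langle \Fr^i\omega_a,\Fr^j\omega_b\rangle$ of Frobenius images of $1$-forms,
and that the relations are the Pfaffians of order $2g+2$. We deduce explicit
generators for the forms of scalar weight, and a formula for their ranks. In
\S\ref{s:ord} we turn to the ordinary locus, where the unit root subspace
provides one more Lagrangian. This accounts for the difference between the two
rings, and the answer to (b) is $g(g+1)/2$.

The proof of the theorem plays two points of the variety against each other.
At a supersingular (in general, basic) point, the self-isogenies are Zariski
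dense in $G$, so the expansion of a covariant form there is killed by the Lie
algebra of $G$. We express this by differential equations that hold on the
whole jet space. They therefore hold at a canonical lift, where they force the
expansion to be a polynomial. The use of self-isogenies is Chai's local
stabilizer principle \cite{Ch}. In dimension one, operators of Serre type were
used for classification in \cite{Ba,Bu05}. Expansions at canonical lifts are
the main tool of \cite{BV}. Our map to $Y$ is a product of Frobenius twists of
the crystalline period map \cite{RZ}, and the case of a usual derivation was
studied in \cite{Bu95b}.

\subsection{Review of terminology and notation}
Let $k$ be an algebraic closure of $\bF_p$, let $R=W(k)$ and $K=R[1/p]$, and
let $\phi$ be the Frobenius automorphism of $K$. The Fermat quotient on $R$ is
$\delta a=(\phi(a)-a^p)/p$. The words {\it near} and {\it analytic} refer to
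the $p$-adic topology.

Let $U$ be a smooth affine $R$-scheme with integral special fibre, and with
\'etale coordinates $y=(y_1,\ldots,y_n)$. Its ring of $p$-jets of order $r$
\cite{Bu95a} is the $p$-adic completion $J^r(U)$ of
$\cO(U)[y',\ldots,y^{(r)}]$. It is a Noetherian domain. There are lifts of
Frobenius $\phi:J^r(U)\to J^{r+1}(U)$ with
$\phi(y_a^{(i)})=(y_a^{(i)})^p+py_a^{(i+1)}$. Each $x\in U(R)$ extends to a
homomorphism $J^r(U)\to R$ that sends $y^{(i)}$ to $\delta^i(y(x))$, and these
homomorphisms commute with $\phi$. We set
$$\cO^r(U):=J^r(U)[1/p].$$
The maps $U(R)\to K$ defined by its elements are the {\it $\delta$-functions}
of order $r$.

All our modules of forms are taken with $p$ inverted. This affects neither
ranks nor fraction fields.

\section{Invariants}\label{s:inv}
In this section we define Hecke covariant forms and classify them.

\subsection{Shimura varieties}
We treat two cases at the same time.

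In the {\it Siegel case}, $p$ is any prime, $G=\GSp_{2g}$ acts on
$V=\bZ_p^{2g}$, and $X$ is the moduli scheme over $R$ of principally polarized
abelian schemes $(A,\lambda)$ of dimension $g$, with a full level structure of
some level $\geq 3$ prime to $p$.

In the {\it Hodge type case}, $p$ is odd, and $X$ is the base change to $R$ of
the integral canonical model \cite{Ki10} of a Shimura variety of Hodge type.
The level is hyperspecial at $p$ and sufficiently small away from $p$. Here
$G\subset \GL(V)$ is the reductive model over $\bZ_p$ of the group of the
Shimura datum. It is the stabilizer of a family of tensors, and $X$ carries an
abelian scheme $A$ with corresponding horizontal tensors in its de Rham
cohomology.

In both cases $X$ is smooth over $R$, say of relative dimension $n$. By a
{\it component} we mean a connected component of its special fibre. Components
are irreducible. An $R$-point belongs to a component if its reduction does.

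Fix a maximal torus and a Borel subgroup $T\subset B\subset G$ over $\bZ_p$,
and let $\mu$ be the dominant Hodge cocharacter of $T_R$. It defines a
filtration of $V_R$, whose stabilizer is a parabolic subgroup $P\supset B_R$.
Let $P_i\supset B_R$ be the twist of $P$ by $\phi^i$, and let
$\fg,\fp,\fp_i$ be the Lie algebras over $K$. In the Siegel case
$\mu(z)=\mathrm{diag}(z1_g,1_g)$, and $P_i=P$ is the stabilizer of the span of
the first $g$ vectors of a symplectic basis.

For $x\in X(R)$ put $H(x)=H^1_{dR}(A_x/R)$. A {\it frame} at $x$ is an
isomorphism $e:V_R\to H(x)$ that respects the filtrations and the tensors. In
the Siegel case the last condition means that $e$ multiplies the symplectic
form by a unit $\nu(e)$. Frames form a $P$-torsor over $X$. If $\Fr$ denotes
the crystalline Frobenius of $H(x)$, we define $\Phi_i(x,e)\in G(K)$ by
$$\Fr^i\circ e=e\circ\Phi_i(x,e)\circ\phi^i .$$
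Thus $\Phi_0=1$, $\Phi_{i+1}=\Phi_1\,\phi(\Phi_i)$, and
\begin{equation}\label{change}
\Phi_i(x,eq)=q^{-1}\,\Phi_i(x,e)\,\phi^i(q),\qquad q\in P(R).
\end{equation}
A {\it chart} is a scheme $U$ as in the Introduction, together with an \'etale
map $U\to X$ and a frame $e$ over the $p$-adic completion of $U$.

A {\it Hecke isogeny} $u:A_x\to A_{x'}$ is, in the Siegel case, a prime to $p$
quasi-isogeny that respects the polarizations up to a scalar. No condition is
put on the level structures. In the Hodge type case it is one of the
quasi-isogenies given by the action of $G(\mathbb A_f^p)$ on the tower of
models. A Hecke isogeny pulls frames back to frames.

We shall use five known facts.

\medskip\noindent
{\bf (X1)} {\it On a chart, the Gauss--Manin connection is $\nabla e=e\theta$,
where $\theta=\sum_a\theta_a\,dy_a$ has values in $\fg$ and the classes of
$\theta_1,\ldots,\theta_n$ form a basis of $(\fg/\fp)\otimes\cO^0(U)$. For $x$
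near $x_0$, the crystalline identification $H(x)\simeq H(x_0)$ has matrix
$\eps(x)$, where $\eps$ is the convergent solution of $d\eps=\eps\theta$,
$\eps(x_0)=1$. The map $x\mapsto\Phi_1(x,e(x))$ is given by an element of
$G(\cO^1(U))$.}

The first two assertions are the Kodaira--Spencer isomorphism and the Taylor
formula for a crystal; see \cite{FC,BO} and \cite[\S\S1.5, 2.3]{Ki10}. For the
last, one evaluates the Frobenius of the crystal on the lift
$\phi:J^0(U)\to J^1(U)$, as in \cite[\S4]{BB}.

For $\bar x\in X(k)$, let $I_{\bar x}$ be the algebraic group over $\bQ$ of
self-quasi-isogenies of $A_{\bar x}$ that respect the polarization up to a
scalar, and the tensors. A lift $x_0$ of $\bar x$ and a frame at $x_0$ give a
linear map $\Lie I_{\bar x}\to\fg$, through the action on $H(x_0)\otimes K$.

\medskip\noindent
{\bf (X2)} {\it Let $m\geq 1$, and let $u\in I_{\bar x}(\bQ)$ be sufficiently
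near $1$. Then for each lift $x'\in X(R)$ of $\bar x$ there are a lift
$x\equiv x'$ mod $p^m$ and a Hecke isogeny $A_x\to A_{x'}$ that reduces to
$u$.}

In the Siegel case $x$ is given by the Serre--Tate theorem. In the Hodge type
case, the element of $G(\mathbb A_f^p)$ defined by $u$ fixes a point above
$\bar x$ in the tower \cite[\S2.1]{Ki17}, and so acts on its lifts. The
congruence holds because a fixed power of $p$ times any endomorphism of
$A_{\bar x}$ lifts modulo $p^m$ \cite[\S1.1]{Ka81}.

\medskip\noindent
{\bf (X3)} {\it There is a point $\bar x$ for which the image of
$\Lie I_{\bar x}$ spans $\fg$ over $K$.}

In the Siegel case take the $g$-th power of a supersingular elliptic curve,
whose endomorphisms span the full matrix algebra of $H(x_0)\otimes K$. In
general take a basic point. Such points exist \cite{KMS}, and for them
$I_{\bar x}\otimes\bQ_p$ is the automorphism group of the isocrystal with
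$G$-structure, an inner form of $G$ \cite[\S3.3]{HP}.

\medskip\noindent
{\bf (X4)} {\it Every component contains a point $x\in X(R)$ with a frame $e$
such that $\Phi_1(x,e)\in T(K)$.}

In the Siegel case take the canonical lift of an ordinary point, for which we
may arrange that $\Phi_1=\mathrm{diag}(p1_g,1_g)$. In general, the
$\mu$-ordinary locus is dense, and at its points the Frobenius has matrix
$\phi(\mu(p))$ in a suitable basis respecting the tensors \cite{Wo}. The lift
whose filtration is defined by $\mu$ in this basis is the canonical lift of
\cite{SZ}.

\medskip\noindent
{\bf (X5)} {\it Each point of $X(R)$ is related by a Hecke isogeny to a point
of any given component.}

In the Siegel case it suffices to change the level structure, because
$\cA_g\otimes k$ is irreducible \cite{FC}. In general, $G(\mathbb A_f^p)$ is
transitive on the geometric components in characteristic zero
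\cite[Lemma 2.2.5]{Ki10}, and these correspond bijectively to those in
characteristic $p$ \cite[\S4.1]{MP}.

\subsection{$\delta$-modular forms}
Fix $r\geq 0$, and consider the following objects over $K$:
$$\GG=G^{r+1},\qquad \PP=P_0\times\cdots\times P_r,\qquad Y=\GG/\PP .$$
The group $G$ acts on $\GG$ and $Y$ diagonally, on the left. For $q\in P(R)$
we put $q^\bullet=(q,\phi(q),\ldots,\phi^r(q))\in\PP(K)$. A {\it weight} is an
algebraic representation $\rho$ of $\PP$ on a finite dimensional $K$-vector
space $E$.

\begin{definition}
A {\it $\delta$-modular form} of order $r$ and weight $\rho$ is a function
$f(x,e)\in E$ of a point $x\in X(R)$ and a frame $e$ at $x$, such that:
\begin{enumerate}
\item $f(x,eq)=\rho(q^\bullet)^{-1}f(x,e)$ for all $q\in P(R)$;
\item the special fibre of $X$ is covered by charts $U$ on which
$x\mapsto f(x,e(x))$ is given by an element of $E\otimes\cO^r(U)$.
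\end{enumerate}
It is {\it Hecke covariant} if $f(x,u^*e')=f(x',e')$ for every Hecke isogeny
$u:A_x\to A_{x'}$ and every frame $e'$ at $x'$. We denote the space of Hecke
covariant forms by $I^r(\rho)$.
\end{definition}

When a form is given, we only use charts as in (2). The comparison with the
definitions of \cite{BB,BV} is made in \S\ref{s:gen}.

\subsection{The main examples}
Let $\cV_\rho$ be the homogeneous vector bundle on $Y$ attached to $\rho$. Its
sections are the $E$-valued functions $F$ on $\GG$ with
\begin{equation}\label{equiv}
F(\gamma q)=\rho(q)^{-1}F(\gamma),\qquad q\in\PP .
\end{equation}
Put $\Phi_\bullet=(\Phi_0,\ldots,\Phi_r)$. For a $G$-invariant regular section
$F$ we define
$$F^\sharp(x,e):=F(\Phi_\bullet(x,e)).$$
This is a $\delta$-modular form, by (\ref{change}) and (X1). It is Hecke
covariant, because isogenies commute with Frobenius.

\begin{theorem}\label{main}
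For every order $r$ and every weight $\rho$, the map $F\mapsto F^\sharp$ is an
isomorphism
$$H^0(Y,\cV_\rho)^G\ \simeq\ I^r(\rho).$$
\end{theorem}

\begin{remark}
In particular $I^r(\rho)$ has finite dimension. If
$\rho=\rho_0\boxtimes\cdots\boxtimes\rho_r$ with each $\rho_i$ irreducible,
then $I^r(\rho)$ is the space of $G$-invariants in the tensor product of the
modules $H^0(G/P_i,\cV_{\rho_i})$. By the Borel--Weil theorem, each of these is
zero or irreducible.
\end{remark}

The proof occupies the rest of the section.

\subsection{Period expansions}
Let $U$ be a chart and $x_0\in U(R)$. We introduce the $n(r+1)$ functions
$$t_{i,a}:=\phi^i(y_a)-\phi^i(y_a(x_0)),\qquad 0\leq i\leq r,\quad 1\leq a\leq n,$$
and write $t_i=(t_{i,a})_a$ and $t=(t_0,\ldots,t_r)$. The next lemma says that
they behave as independent variables.

\begin{lemma}\label{taylor}
\begin{enumerate}
\item Each element of $\cO^r(U)$ has a convergent expansion in $K[[t]]$ that
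computes its values at the points near $x_0$. The expansion map is injective,
and the derivations $\partial_{i,a}=\partial/\partial t_{i,a}$ preserve
$\cO^r(U)$.
\item A convergent series in $t$ that vanishes at $t(x)$, for all $x\in U(R)$
near $x_0$, is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $J^r(U)$ at the maximal ideal defined by $x_0$ and $p$. The result is
the power series ring over $R$ in the variables $y^{(i)}-\delta^i(y(x_0))$, and
$J^r(U)$ embeds in it, being a Noetherian domain. The partial derivatives in
these variables preserve $J^r(U)$. Now $\phi^i(y_a)$ is the sum of
$p^iy_a^{(i)}$ and a polynomial in $y_a,\ldots,y_a^{(i-1)}$. So the passage to
the variables $t$ is a polynomial automorphism over $K$, and (1) follows.

For (2), take $m$ large and let $y(x)-y(x_0)$ run through
$p^mW(\bF_{p^{r+1}})^n$. By the linear independence of
$1,\phi,\ldots,\phi^r$ on $W(\bF_{p^{r+1}})$, the points $t(x)$ then form the
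$\bZ_p$-span of a basis of $K^{n(r+1)}$. A convergent series that vanishes on
such a lattice is zero.
\end{proof}

Fix a frame $e_0$ at $x_0$. For $x$ near $x_0$ and any frame $e$ at $x$, let
$\eps(x,e)\in G(K)$ be the matrix of the identification $H(x)\simeq H(x_0)$ in
the frames $e$ and $e_0$. We define the {\it period}
$$\gamma(x,e):=\eps(x,e)\,\Phi_\bullet(x,e)\in\GG(K).$$
By (\ref{change}), $\gamma(x,eq)=\gamma(x,e)q^\bullet$. Since the
identification commutes with Frobenius, the $i$-th component of the period is
also given by
\begin{equation}\label{twist}
\gamma_i(x,e)=\Phi_i(x_0,e_0)\,\phi^i(\eps(x,e)).
\end{equation}

\begin{proposition}\label{expansion}
Let $f$ be a $\delta$-modular form. There is a unique germ $F_{x_0}$ of
analytic section of $\cV_\rho$, at the image of $\gamma(x_0,e_0)$ in $Y$, such
that $f(x,e)=F_{x_0}(\gamma(x,e))$ for all $x$ near $x_0$. If $F_{x_0}=0$, then
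$f$ vanishes on the component of $x_0$.
\end{proposition}

\begin{proof}
Changing $e_0$ translates all periods on the left by one element of $G(R)$. So
we may use the frame of a chart, with $e_0=e(x_0)$. By (X1) and Lemma
\ref{taylor}, the functions $f$, $\eps$ and $\gamma=\eps\Phi_\bullet$ are given
by convergent series in $t$. The series $\eps$ involves $t_0$ only. By
(\ref{twist}) and Lemma \ref{taylor}(2),
$$\gamma_i(t)=\Phi_i(x_0,e_0)\,\eps^{\phi^i}(t_i),$$
where the superscript indicates the action on coefficients. Hence
\begin{equation}\label{MC}
\gamma_i^{-1}d\gamma_i=\sum_a\phi^i(\theta_a)\,dt_{i,a}.
\end{equation}
The classes of the $\phi^i(\theta_a)$ form a basis of
$(\fg/\fp_i)\otimes\cO^r(U)$. Therefore $t\mapsto\gamma(t)\PP$ is a local
analytic isomorphism at $t=0$. The formula $F_{x_0}(\gamma(t))=f(t)$, together
with (\ref{equiv}), defines the required germ. It is unique by Lemma
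\ref{taylor}(2).

If $F_{x_0}=0$, then $f$ vanishes on the chart by Lemma \ref{taylor}(1). Any
other chart over the same component overlaps this one. So $f$ has a zero
expansion at some point of the second chart, and vanishes on it too.
\end{proof}

We call $F_{x_0}$ the {\it period expansion} of $f$ at $x_0$. The Lie algebra
$\fg$ acts on germs of sections by
$(\xi F)(\gamma)=\frac{d}{ds}F(\exp(s\xi)\gamma)|_{s=0}$. Whether $\fg$ kills
$F_{x_0}$ does not depend on $e_0$.

\subsection{$\delta$-Serre operators}
The series $\eps$ is defined only near $x_0$. Nevertheless the action of $\fg$
can be described on a whole chart. For $\xi\in\fg$ and $0\leq i\leq r$ there is
a unique decomposition
$$\Ad(\Phi_i^{-1})\xi=\sum_a c_{i,a}\,\phi^i(\theta_a)+\pi_i,\qquad
c_{i,a}\in\cO^r(U),\quad \pi_i\in\fp_i\otimes\cO^r(U).$$
We define the {\it $\delta$-Serre operator} $D_\xi$ on $E\otimes\cO^r(U)$ by
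$$D_\xi f:=\sum_{i,a}c_{i,a}\,\partial_{i,a}f-d\rho(\pi_0,\ldots,\pi_r)f .$$
It does not depend on $x_0$. The same formula defines $D_\xi f\in E\otimes
K[[t]]$ for $\xi\in\fg\otimes K[[t]]$, and the result is $K[[t]]$-linear in
$\xi$.

\begin{proposition}\label{serre}
Let $f$ be a $\delta$-modular form. For $\xi\in\fg$ we have
\begin{equation}\label{key}
(\xi F_{x_0})(\gamma(t))=D_{\Ad(\eps^{-1})\xi}f .
\end{equation}
The expansion $F_{x_0}$ is killed by $\fg$ if and only if $D_\xi f=0$ on $U$
for all $\xi\in\fg$. In that case $\fg$ kills the period expansion of $f$ at
every point of the component of $x_0$.
\end{proposition}

\begin{proof}
We have $\Ad(\gamma_i^{-1})\xi=\Ad(\Phi_i^{-1})\Ad(\eps^{-1})\xi$. Let
$c_{i,a}$ and $\pi_i$ be the terms of its decomposition. By (\ref{MC}), the
tangent vector $\xi\gamma$ to $\GG$ at $\gamma=\gamma(t)$ is
$$\xi\gamma=\sum_{i,a}c_{i,a}\,\partial_{i,a}\gamma+\gamma\cdot(\pi_0,\ldots,\pi_r).$$
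The derivative of $F_{x_0}$ along the first term is
$\sum c_{i,a}\partial_{i,a}f$. Along the second it is
$-d\rho(\pi_0,\ldots,\pi_r)f$, by (\ref{equiv}). This proves (\ref{key}).

The equivalence follows, since $\Ad(\eps^{-1})$ is an automorphism of
$\fg\otimes K[[t]]$ and $\cO^r(U)$ embeds in $K[[t]]$. The equations
$D_\xi f=0$ do not involve $x_0$. So $\fg$ kills the expansion at all points of
a chart or at none. Any two charts over the same component overlap, which gives
the last assertion.
\end{proof}

\subsection{Classification}
We need two more preliminary results. The first is the only place where
self-isogenies enter.

\begin{proposition}\label{stab}
Let $f$ be Hecke covariant, and let $\bar x$ be the reduction of $x_0$. Then
$F_{x_0}$ is killed by the image of $\Lie I_{\bar x}$ in $\fg$.
\end{proposition}

\begin{proof}
Let $u\in I_{\bar x}(\bQ)$ be near $1$, and let $u_0\in G(K)$ be the matrix of
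$u^*$ on $H(x_0)$. Let $x'$ be near $x_0$, with a frame $e'$. Take a Hecke
isogeny $\tilde u:A_x\to A_{x'}$ as in (X2), and put $e=\tilde u^*e'$. By the
functoriality of crystalline cohomology,
$$\Phi_\bullet(x,e)=\Phi_\bullet(x',e'),\qquad \eps(x,e)=u_0\,\eps(x',e').$$
The point $x$ is also near $x_0$, so the equality $f(x,e)=f(x',e')$ reads
$$F_{x_0}(u_0\gamma(x',e'))=F_{x_0}(\gamma(x',e')).$$
By Lemma \ref{taylor}(2), $F_{x_0}(u_0\gamma(t))=F_{x_0}(\gamma(t))$ as series
in $t$.

The coefficients of the series on the left are analytic functions of $u_0$. The
closure of $I_{\bar x}(\bQ)$ in $I_{\bar x}(\bQ_p)$ is open, because connected
linear groups over $\bQ$ are unirational. So the identity holds for all $u$
near $1$ in $I_{\bar x}(\bQ_p)$, and we differentiate it at $u=1$.
\end{proof}

Let $N_i$ be the unipotent radical of the parabolic subgroup that contains $T$
and is opposite to $P_i$. Put $\NN=N_0\times\cdots\times N_r$. The big cell
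$\Omega=\NN\PP/\PP$ is a dense open subset of $Y$, isomorphic to $\NN$.

\begin{lemma}\label{poly}
Let $\chi$ be a cocharacter of $T_K$ that pairs negatively with all the roots
of all the $N_i$. Let $F$ be a germ of section of $\cV_\rho$ at the origin of
$\Omega$. If $F$ is killed by $d\chi(1)\in\fg$, then $F$ is the germ of a
regular section on $\Omega$.
\end{lemma}

\begin{proof}
View $F$ as a power series in root coordinates on $\NN$. By (\ref{equiv}), the
hypothesis is the infinitesimal form of the identity
$$F(\chi(z)\,v\,\chi(z)^{-1})=\rho(\chi(z),\ldots,\chi(z))F(v),\qquad v\in\NN.$$
So a monomial can occur in $F$ only if its $\chi$-weight is one of the finitely
many weights of $\chi$ on $E$. All the coordinates have weights of the same
non-zero sign. Hence only finitely many monomials occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $F$ is $G$-invariant, then $F(\gamma(x,e))=F(\Phi_\bullet(x,e))$. So the
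period expansion of $F^\sharp$ at any point is the germ of $F$. As $Y$ is
irreducible, the map $F\mapsto F^\sharp$ is injective.

Let $f\in I^r(\rho)$. By (X3) and Proposition \ref{stab}, there is a point at
which the period expansion of $f$ is killed by $\fg$. In the same component
choose $(x_0,e_0)$ as in (X4). By Proposition \ref{serre}, $\fg$ kills
$F_{x_0}$. Now $\gamma(x_0,e_0)$ lies in $T(K)^{r+1}\subset\PP(K)$, so
$F_{x_0}$ is a germ at the origin of $\Omega$. All the $P_i$ contain $B$, so
Lemma \ref{poly} applies to any strictly dominant $\chi$. Thus $F_{x_0}$ is the
germ of a rational section $F$ that is regular on $\Omega$.

This section is killed by $\fg$, and $G$ is connected, so it is $G$-invariant.
Hence it is regular on $G\cdot\Omega$. But $G\cdot\Omega=Y$. Indeed, given a
geometric point of $Y$, the elements of $G$ that move its $i$-th coordinate
into the big cell of $G/P_i$ form a dense open set, and these $r+1$ sets have a
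common point. So $F\in H^0(Y,\cV_\rho)^G$.

The form $f-F^\sharp$ has period expansion zero at $x_0$. By Proposition
\ref{expansion} it vanishes on one component. Being Hecke covariant, it
vanishes everywhere by (X5).
\end{proof}

\begin{remark}
The proof also gives a differential criterion for covariance. The restriction
of a $\delta$-modular form $f$ to a component extends to a Hecke covariant form
if and only if $D_\xi f=0$ for all $\xi\in\fg$, on one chart over that
component.
\end{remark}

\section{Generators and relations}\label{s:gen}
From now on we are in the Siegel case, so $n=g(g+1)/2$. We write
$\Symp=\Symp_{2g}$, and $\LG=G/P$ for the Lagrangian Grassmannian.

\subsection{Siegel $\delta$-modular forms}
Consider triples $(A,\lambda,\omega)$ over $R$, where
$\omega=(\omega_1,\ldots,\omega_g)$ is a basis of the $1$-forms on $A$. Let
$\sigma$ be an algebraic representation of $\GL_g^{r+1}$ on $E$ such that
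$\sigma(z,\ldots,z)=z^{-2\kappa}$ for scalars $z$, with $\kappa\in\bZ$. A
{\it Hecke covariant Siegel form} of order $r$ and weight $\sigma$ is an
$E$-valued function of triples, given on charts by $\delta$-functions of order
$r$, such that
$$
\begin{array}{rcl}
f(A,\lambda,\omega a)&=&\sigma(a,\phi(a),\ldots,\phi^r(a))^{-1}f(A,\lambda,\omega),\\[1mm]
f(A_1,\lambda_1,u^*\omega)&=&d^{\kappa}\,f(A_2,\lambda_2,\omega).
\end{array}
$$
Here $a\in\GL_g(R)$, and $u:A_1\to A_2$ is any isogeny of degree prime to $p$
with $u^*\lambda_2=d\lambda_1$. We denote by $\bJ^r_g$ the $K$-algebra spanned
by the components of all these forms, for all $\sigma$.

The {\it scalar weights} are the elements $w=\sum_{i=0}^r w_i\phi^i$ of
$\bZ[\phi]$ with $g\deg(w)$ even, where $\deg(w)=\sum w_i$. They correspond to
$\sigma=\prod\det(a_i)^{w_i}$, and then $d^\kappa=\deg(u)^{-\deg(w)/2}$. We
write $\bI^r_g(w)$ for the space of such forms, and put
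$\bI^r_g=\bigoplus_w\bI^r_g(w)$ and $\bI_g=\bigcup_r\bI^r_g$.

The basic examples are the $g\times g$ matrices
$$f_{ij}(A,\lambda,\omega):=\bigl(\langle\Fr^i\omega_a,\Fr^j\omega_b\rangle_\lambda\bigr)_{a,b},
\qquad 0\leq i,j\leq r .$$
They satisfy $f_{ii}=0$, $f_{ji}=-f_{ij}^t$, and
$f_{ij}=p^i\phi^i(f_{0,j-i})$ for $i<j$. Up to normalization, the $f_{0j}$ are
the crystalline forms of \cite[\S4]{BB}.

\begin{theorem}\label{present}
The algebra $\bJ^r_g$ is generated by the entries of the matrices $f_{ij}$ with
$0\leq i<j\leq r$. The ideal of relations is generated by the principal
Pfaffians of order $2g+2$ of the skew-symmetric block matrix
$(f_{ij})_{0\leq i,j\leq r}$.
\end{theorem}

\begin{remark}
In \cite{BB,BV} a form is a rule, with integral values, defined over all
prolongation sequences. Such a rule is determined by its values over the jet
rings of charts, hence by its values on $R$-points. So the modules of
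\cite{BB,BV}, tensored with $K$, embed in ours. Conversely, by Theorem
\ref{present} each of our forms is a polynomial over $K$ in the $f_{ij}$, and
these are given by such rules. The two notions therefore agree after
inverting~$p$.
\end{remark}

Let $J$ be the matrix of the symplectic form. Let $Z$ be the affine $K$-scheme
of $2g\times g$ matrices $v$ with $v^tJv=0$, and let $Z^\circ$ be the open
subset where $v$ has rank $g$. The following lemma is classical.

\begin{lemma}\label{normal}
The scheme $Z$ is geometrically integral and normal, and $Z\setminus Z^\circ$
has codimension at least $2$.
\end{lemma}

\begin{proof}
A matrix of rank $j$ in $Z$ is an isotropic subspace of dimension $j$ together
with a surjection onto it. These matrices form a variety of dimension
$$d_j=j(2g-j)-j(j-1)/2+jg .$$
We have $d_j-d_{j-1}=3(g-j)+2\geq 2$ and $d_g=2g^2-g(g-1)/2$. Since $Z$ is
defined by $g(g-1)/2$ equations, it is a complete intersection in which
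$Z^\circ$ is dense. The equations have independent differentials on $Z^\circ$,
which is one $\Symp$-orbit. We conclude by Serre's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{present}]
For $q\in P$ let $a(q)$ be its upper left block, and let $\nu$ be the
multiplier character of $G$. For a frame $e$ let $\omega(e)$ be its first $g$
vectors. Since $\nu(u^*e)=d\,\nu(e)$, the formula
$$\tilde f(x,e)=\nu(e)^{-\kappa}f(A_x,\lambda_x,\omega(e))$$
identifies the covariant Siegel forms of weight $\sigma$ with $I^r(\rho)$,
where
$$\rho(q_0,\ldots,q_r)=\nu(q_0)^{\kappa}\,\sigma(a(q_0),\ldots,a(q_r)).$$
Taking the first $g$ columns identifies $G/\{q\in P: a(q)=1\}$ with $Z^\circ$.
So the sections of $\cV_\rho$ are the functions
$\nu(\gamma_0)^{-\kappa}H(v_0,\ldots,v_r)$, where $v_i$ consists of the first
$g$ columns of $\gamma_i$, and $H:(Z^\circ)^{r+1}\to E$ is a regular map with
\begin{equation}\label{Heq}
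H(v_0a_0,\ldots,v_ra_r)=\sigma(a_0,\ldots,a_r)^{-1}H(v_0,\ldots,v_r).
\end{equation}
The scalars of $G$ act trivially on these sections. Hence a section is
$G$-invariant exactly when $H$ is $\Symp$-invariant. The Siegel form attached
to it is $H(\omega,\Fr\,\omega,\ldots,\Fr^r\omega)$, computed in any symplectic
basis of $H(x)$.

By Lemma \ref{normal}, regular functions on $(Z^\circ)^{r+1}$ extend to
$Z^{r+1}$. The ring $\cO(Z^{r+1})^{\Symp}$ is a rational $\GL_g^{r+1}$-module,
and it is concentrated in even degrees because $-1\in\Symp$. So it is spanned
by components of maps satisfying (\ref{Heq}). By Theorem \ref{main}, evaluation
at $(\omega,\ldots,\Fr^r\omega)$ is a surjection
\begin{equation}\label{iso}
\cO(Z^{r+1})^{\Symp}\longrightarrow\bJ^r_g .
\end{equation}
Its kernel is stable under the elements $(a,\phi(a),\ldots,\phi^r(a))$ with
$a\in\GL_g(R)$. These are Zariski dense in $\GL_g^{r+1}$, by the argument of
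Lemma \ref{taylor}(2). A non-zero kernel would thus contain all the components
of some non-zero $H$ as in (\ref{Heq}), contrary to the injectivity in Theorem
\ref{main}. So (\ref{iso}) is an isomorphism.

By the two fundamental theorems for the symplectic group \cite{DP}, the
invariants of $g(r+1)$ arbitrary vectors are generated by the entries of their
Gram matrix, and the relations are generated by its principal Pfaffians of
order $2g+2$. The subscheme $Z^{r+1}$ is defined by the entries of the diagonal
blocks of the Gram matrix, which are invariants. Since $\Symp$ is linearly
reductive over $K$, we obtain $\cO(Z^{r+1})^{\Symp}$ by setting these entries
equal to zero. The other blocks are sent by (\ref{iso}) to the $f_{ij}$.
\end{proof}

\subsection{Scalar weights}
Let $w=-\sum_{i=0}^r m_i\phi^i$ be a scalar weight. Suppose that all
$m_i\geq 0$. Choose an ordered set of $\sum m_i$ indices $\alpha$, and give
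them colours $i(\alpha)\in\{0,\ldots,r\}$, using the colour $i$ exactly $m_i$
times. Let $(c_{\alpha\beta})$ be a symmetric matrix of indeterminates. We
consider the Pfaffian of a skew-symmetric block matrix,
$$\mathrm{Pf}_w:=\mathrm{Pf}\bigl(c_{\alpha\beta}\,f_{i(\alpha)i(\beta)}\bigr)_{\alpha,\beta}
\in\bJ^r_g[c_{\alpha\beta}].$$
Also, let $W_m$ be the irreducible representation of $\Symp$ of highest weight
$(m,\ldots,m)$. Its character is
$$\mathrm{ch}_m=\frac{\det\bigl(z_a^{m+b}-z_a^{-m-b}\bigr)_{1\leq a,b\leq g}}
{\det\bigl(z_a^{b}-z_a^{-b}\bigr)_{1\leq a,b\leq g}} .$$

\begin{theorem}\label{scalar}
The algebra $\bI^r_g$ is the ring of $\SL_g^{r+1}$-invariants in the algebra
presented in Theorem \ref{present}. It is finitely generated. If some $m_i<0$,
then $\bI^r_g(w)=0$. Otherwise the following hold:
\begin{enumerate}
\item $\bI^r_g(w)$ is spanned by the coefficients of the polynomial
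$\mathrm{Pf}_w$.
\item $\bI^r_g(w)\simeq(W_{m_0}\otimes\cdots\otimes W_{m_r})^{\Symp}$, and its
dimension is the constant term of the Laurent polynomial
$$\prod_{a<b}(1-z_a/z_b)\prod_{a\leq b}(1-z_az_b)\prod_{i=0}^r\mathrm{ch}_{m_i}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Under (\ref{iso}), $\bI^r_g(w)$ is the eigenspace of the character
$\prod\det(a_i)^{m_i}$. This gives the first assertion, and finite generation
follows from Hilbert's theorem. The functions on $Z^\circ$ with
$H(va)=\det(a)^mH(v)$ are the sections of the $m$-th power of the Pl\"ucker
line bundle on $\LG$. By the Borel--Weil theorem they form $W_m$ if $m\geq 0$,
and they vanish if $m<0$. This gives the vanishing statement and the
isomorphism in (2). The constant term is the multiplicity of the trivial
representation, by Weyl's character formula.

For (1) we argue as one does for semi-invariants of quivers; cf.\ \cite{LZ}.
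Let $V_i$ be the standard representation of the $i$-th factor $\GL_g$. By
Theorem \ref{present}, $\bJ^r_g$ is a quotient of the tensor algebra on
$\bigoplus_{i<j}V_i\otimes V_j$. By reductivity, every element of $\bI^r_g(w)$
lifts to a tensor with the same character. By the first fundamental theorem for
$\SL_g$, such tensors are spanned by products of volume tensors, $m_i$ of them
for $V_i$.

So $\bI^r_g(w)$ is spanned by the following contractions. Take a graph on the
set of indices, with $n_{\alpha\beta}$ edges between $\alpha<\beta$, in which
every vertex has degree $g$. Put a volume tensor at each vertex and the matrix
$f_{i(\alpha)i(\beta)}$ on each edge, and contract. On the other hand, let
$\zeta_{\alpha,a}$ be generators of an exterior algebra. Then $\mathrm{Pf}_w$
is the coefficient of the top monomial in
$$\prod_{\alpha<\beta}\exp\Bigl(c_{\alpha\beta}\sum_{a,b}
(f_{i(\alpha)i(\beta)})_{ab}\ \zeta_{\alpha,a}\wedge\zeta_{\beta,b}\Bigr).$$
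The coefficient of $\prod c_{\alpha\beta}^{n_{\alpha\beta}}$ in
$\mathrm{Pf}_w$ is therefore zero unless every vertex has degree $g$. In that
case it is $\pm(\prod n_{\alpha\beta}!)^{-1}$ times the contraction just
described.
\end{proof}

\begin{remark}
If all $m_i>0$, then $\mathrm{Proj}\bigoplus_{j\geq 0}\bI^r_g(jw)$ is the
quotient of $\LG^{r+1}$ by $\Symp$ in the sense of geometric invariant theory,
for the polarization $(m_0,\ldots,m_r)$. Thus the quotient of $\cA_g$ by Hecke
correspondences is, in order $r$ and over $K$, the moduli space of $r+1$
weighted Lagrangian subspaces.
\end{remark}

\section{Ordinary forms}\label{s:ord}
We now remove the non-ordinary points from the special fibre of $X$. All our
definitions make sense on the resulting open subscheme, and we mark the new
spaces with the subscript $\ord$. Propositions \ref{expansion}, \ref{serre} and
\ref{stab} remain valid, with the same proofs.

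\subsection{The unit root subspace}
Let $Q\subset G$ be the stabilizer of the span of the last $g$ basis vectors.
Its unipotent radical is $N=N_i$, and $M=P\cap Q$ is a Levi subgroup. We write
$\fn$ and $\fm$ for their Lie algebras. The big cell $\Omega$ is stable under
$Q$.

Over the $p$-adic completion of the ordinary locus, the Hodge filtration has a
Lagrangian complement, the unit root subbundle. It is horizontal and stable
under Frobenius \cite{Ka73}. A frame is {\it split} if its last $g$ vectors
span this complement. For a split frame, all the $\Phi_i$ lie in $Q(K)$. Two
split frames differ by an element of $M(R)$, and isogenies preserve split
frames. So for $F\in H^0(\Omega,\cV_\rho)^Q$, the formula
$F^\sharp(x,e)=F(\Phi_\bullet(x,e))$, with $e$ split, defines an element of
$I^r_{\ord}(\rho)$.

\begin{theorem}\label{ordinary}
The map $F\mapsto F^\sharp$ is an isomorphism
$H^0(\Omega,\cV_\rho)^Q\simeq I^r_{\ord}(\rho)$.
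\end{theorem}

For scalar weights this is a form of the structure theorem for $\bI_{g,\ord}$
in \cite{BV}. We prove it in the shape above in order to compare it with
Theorem \ref{main}.

\begin{lemma}\label{logs}
The series $1,\log(1+s_1),\ldots,\log(1+s_n)$ are linearly independent over
$R[[s_1,\ldots,s_n]][1/p]$.
\end{lemma}

\begin{proof}
Call a value of $s_j$ torsion if $1+s_j$ is a root of unity of $p$-power order.
By Weierstrass preparation, a series in one variable with bounded coefficients
in a finite extension of $K$ is zero if it vanishes at all torsion values. Let
$b_0+\sum b_j\log(1+s_j)=0$. Giving torsion values to all the variables, we get
$b_0=0$. Giving torsion values to all the variables except $s_j$, we see that
$b_j$ vanishes under every such substitution. So $b_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinary}]
We use charts with split frames. Then $\eps$ has values in $Q$, so the period
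expansions of $F^\sharp$ are germs of $F$. This gives injectivity.

Let $f\in I^r_{\ord}(\rho)$, and let $x_0$ be the canonical lift of the $g$-th
power $\bar x$ of an ordinary elliptic curve. Then $\gamma(x_0,e_0)\in
M(K)^{r+1}$, so $F_{x_0}$ is a germ at the origin of $\Omega$. The group
$I_{\bar x}$ is a unitary similitude group, of dimension $g^2+1=\dim M$. It
preserves the Hodge and the unit root subspaces of $H(x_0)\otimes K$. Hence its
Lie algebra spans $\fm$, and $\fm$ kills $F_{x_0}$ by Proposition \ref{stab}.
By Lemma \ref{poly} with $\chi=\mu$, the germ $F_{x_0}$ extends to a regular
section $F$ on $\Omega$.

We claim that $\fn$ kills $F$. Let $1+s_1,\ldots,1+s_n$ be the Serre--Tate
coordinates at $\bar x$. By Katz's computation of the Gauss--Manin connection
\cite[\S4]{Ka81}, there is a split frame over $R[[s]]$ whose connection matrix
is $\sum_j\eta_j\,d\log(1+s_j)$, where $\eta_1,\ldots,\eta_n$ is a basis of
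$\fn$. We may take this frame equal to $e_0$ at $s=0$. Then
$$\eps=\exp(\tau)\,m,\qquad \tau=\sum_j\log(1+s_j)\,\eta_j,\qquad m\in M(R[[s]]).$$
The element $h=d\mu(1)$ is central in $\fm$, and $[h,\tau]=-\tau$. So
$\Ad(\eps^{-1})h=h-\Ad(m^{-1})\tau$. As $h$ kills $F$, formula (\ref{key})
gives
$$D_hf=\sum_j\log(1+s_j)\,D_{\Ad(m^{-1})\eta_j}f .$$
The completion of $J^r(U)$ used in Lemma \ref{taylor} is a power series ring
over $R[[s]]$. Up to a power of $p$, the components of $D_hf$ and of the
$D_{\Ad(m^{-1})\eta_j}f$ lie in this ring. Apply Lemma \ref{logs} to the
coefficient of each monomial in the remaining variables. We find that
$D_{\Ad(m^{-1})\eta_j}f=0$ for all $j$. By linearity, $D_\eta f=0$ for all
$\eta\in\fn\otimes K[[t]]$. Since $\Ad(\eps^{-1})$ preserves
$\fn\otimes K[[t]]$, the claim follows from (\ref{key}).

Thus $F$ is $Q$-invariant, and $f=F^\sharp$ by Proposition \ref{expansion} and
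(X5).
\end{proof}

Given an ordinary triple $(A,\lambda,\omega)$, let $\omega^*$ be the basis of
the unit root subspace dual to $\omega$. Define $g\times g$ matrices $a_i$ and
$b_i$ by
$$\Fr^i\omega=(\omega+\omega^*b_i)\,a_i,\qquad 1\leq i\leq r .$$
Then $a_i\in\GL_g(K)$, and $b_i$ lies in the space $\Sym_g$ of symmetric
matrices.

\begin{corollary}\label{ordring}
The matrices $a_i,b_i$ identify $\bJ^r_{g,\ord}$ with the coordinate ring of
$\GL_g^r\times\Sym_g^r$. We have
$$\bI^r_{g,\ord}=K[\Sym_g^r]^{\SL_g}\,[\det(a_1)^{\pm1},\ldots,\det(a_r)^{\pm1}],$$
where $\SL_g$ acts by congruence. The dimension of $\bI^r_{g,\ord}(w)$ is the
coefficient of $(z_1\cdots z_g)^{-\deg(w)}$ in the series
$\prod_{a<b}(1-z_b/z_a)\prod_{a\leq b}(1-z_az_b)^{-r}$.
\end{corollary}

\begin{proof}
Let $Z^{\ord}\subset Z^\circ$ be the set of matrices with invertible upper
block, and let $Q^1=Q\cap\Symp$. The argument that gave (\ref{iso}) now gives
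$\bJ^r_{g,\ord}\simeq\cO((Z^{\ord})^{r+1})^{Q^1}$. The group $Q^1$ acts simply
transitively on $Z^{\ord}\simeq\GL_g\times\Sym_g$. Normalizing $v_0$ to be the
first $g$ basis vectors, we get the first assertion.

For $i\geq 1$, the $i$-th factor $\GL_g$ multiplies $a_i$ on the right. An
element $a$ of the $0$-th factor sends each $(a_i,b_i)$ to
$(a^{-1}a_i,a^tb_ia)$. Taking $\SL_g^{r+1}$-invariants gives the second
assertion. It also identifies $\bI^r_{g,\ord}(w)$ with the eigenspace of
$\det^{-\deg(w)}$ in $K[\Sym_g^r]$, whose dimension is given by Weyl's
character formula for $\GL_g$.
\end{proof}

\subsection{Transcendence degrees}
Put $K_r=\Frac(\bI^r_g)$ and $L_r=\Frac(\bI^r_{g,\ord})$.

\begin{theorem}\label{degree}
For $r\geq 3$ we have
$$\trdeg(K_r/K)=(r+1)\Bigl(\frac{g(g+1)}{2}+1\Bigr)-g(2g+1),\qquad
\trdeg(L_r/K_r)=\frac{g(g+1)}{2}.$$
The transcendence degree of $\Frac(\bI_{g,\ord})$ over $\Frac(\bI_g)$ is
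$g(g+1)/2$.
\end{theorem}

\begin{proof}
Let $C=Z^\circ/\SL_g$, a variety of dimension $n+1$. We have $C=\Symp/P'$,
where $P'$ is the semidirect product of $\SL_g$ and the unipotent radical of
$P$. Recall that if a connected group without non-trivial characters acts on a
factorial affine variety, then every invariant rational function is a quotient
of invariant regular functions \cite[Theorem 3.3]{PV}. Apply this to
$\Symp\times(P')^{r+1}$ acting on $\Symp^{r+1}$, and to $\SL_g$ acting on
$\Sym_g^r$. By Theorem \ref{scalar} and Corollary \ref{ordring}, the extension
$K_r\subset L_r$ is
$$K(C^{r+1})^{\Symp}\subset K(C^{r+1})^{Q^1}.$$

Four general Lagrangians have a finite stabilizer in $\Symp$. Indeed, the first
two have stabilizer $\GL_g$, the other two are the graphs of two general
quadratic forms, and these have stabilizer $\{\pm1\}^g$. So for $r\geq 3$ the
general orbits of $\Symp$ and $Q^1$ on $C^{r+1}$ have dimensions $g(2g+1)$ and
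$g(2g+1)-n$. By Rosenlicht's theorem \cite[\S2.3]{PV}, rational invariants
separate general orbits. The two formulae follow.

It remains to let $r$ grow. We claim that $L_r$ is algebraic over the
compositum $K_rL_3$. Let $c$ be a general point of $C^{r+1}$. A general point
at which the functions of $K_r$ take the same values as at $c$ has the form
$hc$, with $h\in\Symp$. If those of $L_3$ also take the same values, then $h$
lies in $Q^1\Sigma$, where $\Sigma$ is the finite stabilizer of the first four
coordinates of $c$. These points form finitely many $Q^1$-orbits, which proves
the claim.

Choose a transcendence basis of $L_3$ over $K_3$. It has $n$ elements, and by
the claim $L_r$ is algebraic over the field that they generate over $K_r$.
Since $\trdeg(L_r/K_r)=n$, they form a transcendence basis of $L_r$ over $K_r$
for every $r\geq 3$. Hence they form one of $\bigcup L_r$ over $\bigcup K_r$.
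\end{proof}

\section{Comparison of the various cases}
The table lists, for each variety, the space whose invariant sections are the
covariant forms of order $r$, and the group that acts on it.

\bigskip
\begin{center}
\begin{tabular}{||l|l|l|l||}\hline\hline
variety & space & group & generators\\ \hline
$\cA_1$ & $(\mathbb P^1)^{r+1}$ & $\GL_2$ & $f_{ij}$\\ \hline
$\cA_g$ & $\LG^{r+1}$ & $\GSp_{2g}$ & entries of the $f_{ij}$\\ \hline
$\cA_g$, ordinary locus & $\Omega\simeq\Sym_g^{r+1}$ & $Q$ &
entries of the $a_i^{\pm1}$, $b_i$\\ \hline
Hodge type & $\prod_{i=0}^r G/P_i$ & $G$ & invariant tensors\\ \hline\hline
\end{tabular}
\end{center}
\bigskip

The first line is the case treated in \cite{Ba,Bu05}. In the second and third
lines the generators are those of the algebras $\bJ^r_g$ and $\bJ^r_{g,\ord}$.
The passage from one to the other replaces $G$ by $Q$, and the number
$g(g+1)/2$ in Theorem \ref{degree} is the dimension of $G/Q$.

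\end{document}
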